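# Liftable varieties without projective liftings

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

**0.1.** Let $k=\overline{\mathbb F}_p$, let $W$ be its ring of Witt vectors, and let $X$ be a smooth projective variety over $k$. A *lifting* of $X$ is a flat proper algebraic space over a noetherian local ring $R\supset\mathbb Z$ whose closed fibre is a base change of $X$. One often requires the lifting to be a scheme [Li, vDB], or to be projective [RS]. In this paper we solve the following problem: if $X$ lifts in one of these three senses, does it lift in the others?

The answer is yes when $H^2(X,\mathcal O_X)=0$, and in particular for curves. In general it is no.

**Theorem A.** *For every $p$ and every $n\ge3$ there is a smooth projective $n$-fold over $k$ that lifts to a smooth proper scheme over $W$ and has no projective lifting.*

**Theorem B.** *For every odd $p$ there is a smooth projective surface over $k$ that lifts to a smooth proper algebraic space over a finite extension of $W$ and has no lifting that is a scheme.*

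**Theorem C.** *If a smooth projective surface has a lifting that is a scheme, then it has a projective lifting.*

Thus the dimensions in Theorems A and B are the least possible.

**0.2.** It is easy to write down a single non-projective lifting. Take a quartic surface over $W$ whose generic fibre is smooth of small Picard number and whose closed fibre has nodes, and resolve the nodes simultaneously. The closed fibre is then a K3 surface, however, and it has other liftings that are projective [De]. The difficulty is to exclude all other liftings, including those over highly ramified rings.

We first place on the quartic an arrangement of plane sections whose incidences encode its equation. A lifting of the quartic that preserves these incidences has the original generic fibre, up to conjugation.

We then build a smooth variety whose liftings all preserve the incidences. In dimension three a blow-up is enough. In dimension two we use a finite cover, and it must have only one point over the node. We obtain it by presenting the quartic as a quotient and covering the quotient stack.

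**0.3.** The paper is organized as follows.

Section 1 collects the facts on deformations and on K3 surfaces that we use.

In Section 2 we construct the arrangement. Its main result is Theorem 2.2.

Sections 3, 4 and 5 contain the proofs of Theorems A, B and C, and are independent of one another.

**0.4.** The liftings constructed for Theorems A and B have projective generic fibres. Our examples are therefore specializations of smooth projective varieties of characteristic zero. The proof of Theorem B uses double covers, and we do not treat $p=2$ there.

**0.5.** The first variety with no lifting at all is due to Serre [Se1]. We have not found the comparison of 0.1 settled in the literature. The closest result is that of Matsumoto [Ma, §5.2], who gives a K3 surface with a smooth model in algebraic spaces and none in schemes. There the generic fibre is fixed, whereas we fix the closed fibre. The mechanism of nodes and small Picard number is the same, and goes back to Atiyah [At] and Artin [Ar2]. Gluing opposite modifications at two points is Hironaka's idea.

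The encoding of arithmetic by incidences is due to von Staudt and Mnëv. Vakil [Va] transferred it to deformations of surfaces by means of abelian covers. Blow-ups are used to force subvarieties to lift in [LS, AZ], and finite flat covers of stacks by smooth schemes are constructed in [KV].

## 1. Preliminaries on liftings

**1.0.** Every noetherian local ring containing $\mathbb Z$ has a local homomorphism to a complete discrete valuation ring of characteristic zero with algebraically closed residue field. From now on $R$ denotes such a valuation ring, with uniformizer $\pi$, fraction field $K$ and residue field containing $k$. Objects over $k$ are tacitly extended to this residue field.

A *formal lifting* is a compatible system of flat liftings over the rings $R/\pi^n$. We denote formal liftings by Gothic letters. If an ample line bundle lifts, then by Grothendieck's existence theorem the formal lifting comes from a projective $R$-scheme. Line bundles on it, and morphisms between such formal liftings, are then algebraic too.

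An object over $W$ is called *general* if its reduction lies in a suitable dense open set.

**1.1. Lemma** (cf. [CvS, LS]). *Let $f:X\to Y$ be a proper morphism of varieties with $f_*\mathcal O_X=\mathcal O_Y$ and $R^1f_*\mathcal O_X=0$. For every formal lifting $\mathfrak X$ of $X$, the sheaf $f_*\mathcal O_{\mathfrak X}$ defines a formal lifting $\mathfrak Y$ of $Y$ and a lifting $\mathfrak X\to\mathfrak Y$ of $f$. If $M\in\operatorname{Pic}Y$ and $f^*M$ lifts to $\mathfrak X$, then $M$ lifts to $\mathfrak Y$.*

*Proof.* The sequences $0\to\mathcal O_X\to\mathcal O_{\mathfrak X}/\pi^{n+1}\to\mathcal O_{\mathfrak X}/\pi^n\to0$ stay exact after applying $f_*$. So do the corresponding sequences for a lifting of $f^*M$. QED

**1.2. Lemma.**

1. *An effective Cartier divisor $E$ with $H^1(E,\mathcal O_E(E))=0$, on a variety or a Deligne–Mumford stack, lifts to every formal lifting.*
2. *Let $f:X\to Y$ be the blow-up of a smooth subscheme $B$ of codimension two in the smooth locus of $Y$. In the situation of 1.1, the exceptional divisor lifts to $\mathfrak E\subset\mathfrak X$, the centre lifts to $\mathfrak B\subset\mathfrak Y$, and $\mathfrak E$ maps to $\mathfrak B$.*

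*Proof.* The obstructions in (1) lie in the group named. In (2), $E$ is a $\mathbb P^1$-bundle over $B$ and $\mathcal O_E(E)$ has degree $-1$ on the fibres. So $E$ lifts by (1), and 1.1 gives $\mathfrak E\to\mathfrak B$. The map $f_*\mathcal O_{\mathfrak X}\to f_*\mathcal O_{\mathfrak E}$ is surjective because it is so modulo $\pi$. QED

**1.3.** The next statement is Horikawa's costability theorem [Ho], for a target that is a stack.

**Lemma.** *Let $f:S\to V$ be a finite flat morphism from a smooth variety to a smooth separated Deligne–Mumford stack. Suppose that $f_*\mathcal O_S=\mathcal O_V\oplus\mathcal E$ and $H^1(V,T_V\otimes\mathcal E)=0$. Then for every formal lifting $\mathfrak S$ of $S$ there are a formal lifting $\mathfrak V$ of $V$ and a finite flat morphism $\mathfrak S\to\mathfrak V$ lifting $f$.*

*Proof.* Suppose both are constructed modulo $\pi^n$. On the members of an affine étale covering of $V$, choose liftings modulo $\pi^{n+1}$, maps to them from $\mathfrak S$, and isomorphisms between the liftings on overlaps.

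The failure of the isomorphisms to satisfy the cocycle condition is a Čech 2-cochain $c$ in $T_V$. The failure of the maps to agree is a 1-cochain $d$ in $T_V\otimes f_*\mathcal O_S$, and $\delta d=c$. After correcting the isomorphisms by the $T_V$-component of $d$, we may assume that $d$ has values in $T_V\otimes\mathcal E$. Then $\delta d=c$ forces $c=0$ and $\delta d=0$. So the liftings glue. Moreover $d$ is a coboundary, so the maps can be corrected to glue as well. Finiteness and flatness are checked modulo $\pi$. QED

**1.4. Lemma.** *Let $\mathcal X$ be a smooth proper scheme over $R$ with connected fibres, and let $C$ be an integral curve in its closed fibre. Then some line bundle on $\mathcal X$ has positive degree on $C$.*

*Proof.* Take an affine open subset meeting $C$. Its complement is a Cartier divisor that meets $C$ and does not contain it. QED

**1.5. K3 surfaces.** We write $\rho$ for the geometric Picard number. We use the following facts in characteristic zero.

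1. A dominant rational map of K3 surfaces identifies their rational transcendental lattices. Hence the two surfaces have the same $\rho$.
2. If a family of smooth complex quartics has $d$ moduli, its very general member has $\rho\le20-d$. This follows from the local Torelli theorem.
3. Let $G=(\mathbb Z/2)^2$ act faithfully and symplectically on a K3 surface. Then the quotient is birational to a K3 surface, and $\rho=12+\operatorname{rk}\mathrm{NS}^G$. Indeed, each involution has eight fixed points [Ni], hence trace $6$ on $H^2$. So the invariants have rank $10$, and their orthogonal complement is of type $(1,1)$.
4. Consider a smooth projective family of surfaces over a dense open set $U\subset\mathbb A^d_N$, where $N$ is a number field, and let $\mathfrak p$ be a prime of $N$. The points of $U(N)$ at which $\rho$ takes its very general value are dense in $U(N_{\mathfrak p})$.

In (4), the exceptional points form a thin set by the argument of Terasoma [Te] and Serre [Se2, §10.6]. The complement of a thin set is dense by weak approximation and [Se3, Theorem 3.5.3].

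We also use that line bundles on a smooth projective family of surfaces over $R$ are numerically independent on the generic fibre if they are so on the closed fibre.

## 2. Arrangements of planes

**2.0.** Throughout this section, $\mathcal Q\subset\mathbb P^3_W$ is a quartic whose equation $F$ has coefficients algebraic over $\mathbb Q$ and whose closed fibre $Q$ is a normal surface. A *conjugate* of a variety over $\overline{\mathbb Q}$ is its base change along some embedding $\overline{\mathbb Q}\to\overline K$.

**2.1. Definition.** A finite set $\mathcal A$ of planes in $\mathbb P^3_W$ is *admissible* if:

- **(a)** the reduction of each plane cuts out a smooth curve on $Q$;
- **(b)** the reductions of any two planes meet in a line, and this line meets $Q$ in four distinct points;
- **(c)** every point of $Q$ on the reductions of three planes lifts to a point of $\mathcal Q(W)$ on all three.

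Planes are *coaxial* if they contain a common line over $W$. By (b), two planes meet $\mathcal Q$ in four disjoint sections, so (c) is automatic for coaxial planes.

Let $\Sigma\subset\mathcal Q(W)$ be the set of all these sections. They lie in the smooth locus by (a). By (c), they are disjoint, and each plane either contains a given section or misses it. Let $\mathcal Z$ be the blow-up of $\mathcal Q$ along $\Sigma$. The strict transforms of the plane sections are disjoint and smooth over $W$. Let $\mathcal D$ be their union, and let $(Z,D)$ be the closed fibre of $(\mathcal Z,\mathcal D)$.

**2.2. Theorem.** *There is an admissible $\mathcal A$ with the following property. For every formal lifting $(\mathfrak Z,\mathfrak D)$ of $(Z,D)$, the induced formal lifting $\mathfrak Q$ of $Q$ comes from a quartic $\mathcal Q'\subset\mathbb P^3_R$, and $\mathcal Q'_{\overline K}$ is isomorphic to a conjugate of $\{F=0\}$.*

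The proof occupies the rest of this section.

**2.3. Lifting the incidences.** Let $\mathcal A$ be non-empty and admissible, and let $(\mathfrak Z,\mathfrak D)$ be a formal lifting of $(Z,D)$. The component $\mathfrak D_\Pi$ belonging to $\Pi\in\mathcal A$ embeds in $\mathfrak Q$ as a relative Cartier divisor.

Since $H^1(Q,\mathcal O(n))=0$ for all $n$, these divisors all define the same lifting of $\mathcal O(1)$, and its sections embed $\mathfrak Q$ as a quartic $\mathcal Q'\subset\mathbb P^3_R$. Thus $\mathfrak D_\Pi$ is cut out by a plane $\Pi'$.

By 1.2, each $s\in\Sigma$ gives a point $s'\in\mathcal Q'(R)$. If $s\in\Pi$, the lifted exceptional curve meets $\mathfrak D_\Pi$ transversally in a section, so $s'\in\Pi'$. Two points with distinct reductions span a line. Hence:

$$\text{if some planes }\Pi_i\in\mathcal A\text{ are coaxial, then so are the planes }\Pi_i'.\tag{$*$}$$

**2.4. Cross-ratios.** We represent planes by linear forms, that is, by vectors in $W^4$.

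**2.4.1. Lemma.** *Let $\mathcal A$ be admissible. Let $t_1,\dots,t_r\in W^2$ be pairwise independent modulo $p$, and let $g:W^2\to W^4$ be a general linear map.*

1. *The union of $\mathcal A$ and the planes $gt_i$ is admissible.*
2. *Let $e,\tilde e:W^2\to W^4$ be linear maps, injective modulo $p$, such that the $et_i$ and $\tilde et_i$ are $2r$ distinct members of $\mathcal A$. Suppose that each plane $(e-\tilde e)t_i$ satisfies* (a) *and differs modulo $p$ from all members of $\mathcal A$. Then the union of $\mathcal A$ and the planes $gt_i$, $(g+e)t_i$, $(g+\tilde e)t_i$ is admissible.*

*Proof.* The new forms are $(g+u)t_i$, where $u=0$ in (1) and $u\in\{0,e,\tilde e\}$ in (2). Each is general, which gives (a).

Two new planes with different indices $i$ meet in a general line. A new plane meets an old one in a general line of the old one. Finally, $(g+u)t_i$ and $(g+v)t_i$ meet in a general line of the plane $(u-v)t_i$, which satisfies (a). This gives (b).

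For (c), take three planes that are not coaxial, at least one of them new. We show that their reductions have no common point on $Q$.

Suppose at least two indices $i$ occur. Row operations replace the three forms by two general forms and one form independent of $g$. The latter is one of the following:

- an old form;
- $(u-v)t_i$ with $u\ne v$;
- $\sum_{j=1}^3c_ju_jt_{i_j}$, where $\sum c_jt_{i_j}=0$ and the $c_j$ are units.

In the last case the $u_j$ are not all equal, since the planes are not coaxial. The sum is then a unit multiple of some $(u-v)t_i$, or of the shape $c\,et_i+\tilde c\,\tilde et_j$ with units $c,\tilde c$. In every case the fixed form is nonzero modulo $p$. It cuts a curve on $Q$, and a general line misses this curve.

Suppose only one index $i$ occurs. Then we get one general form and two fixed ones. The fixed ones are two old forms, or an old form and $(e-\tilde e)t_i$. They define distinct planes, since the three planes are not coaxial, and by hypothesis these remain distinct modulo $p$. By (a), their common zeros on $Q$ form a finite set, and a general plane misses it. QED

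**2.4.2. Corollary.** *Let two coaxial quadruples in an admissible $\mathcal A$ have the same cross-ratio. Then $\mathcal A$ has an admissible enlargement for which, in every formal lifting as in 2.3, the two primed quadruples have the same cross-ratio.*

*Proof.* By 2.4.1(1) we may add a third quadruple with this cross-ratio and compare both with it. So we may assume that the quadruples are disjoint. Write them as $(et_i)$ and $(\tilde et_i)$. After multiplying $\tilde e$ by a general unit, we can apply 2.4.1(2).

In the dual projective space, the images of $e$, $g$ and $g+e$ are three lines, pairwise skew modulo $p$. For each $i$ the points $et_i$, $gt_i$, $(g+e)t_i$ are collinear. By $(*)$ the primed points have the same collinearities. Projection from the third line shows that $((et_i)')$ and $((gt_i)')$ have the same cross-ratio. The same argument applies to $\tilde e$. QED

**2.5. Arithmetic.** Call $a\in W$ *regular* if $a\not\equiv0,1\pmod p$. A *basic relation* is an equality $c=a+b$ or $c=ab$ between three regular elements with distinct reductions.

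**Lemma.** *Let $a_1,\dots,a_r$ be regular, and let $\Phi(a_1,\dots,a_r)=0$ for an integer polynomial $\Phi$. There is a finite set of basic relations with the following property. Let $a\mapsto a'\in K^\times$ be defined on the $a_i$ and on the terms of these relations, and suppose it preserves the relations. Then $\Phi(a_1',\dots,a_r')=0$.*

*Proof.* Let $\mathcal R$ be the quotient of $\mathbb Z[X_a^{\pm1}:a\text{ regular}]$ by all basic relations. It suffices to extend $a\mapsto X_a$ to a ring homomorphism $h:W\to\mathcal R$. For then $\Phi(X_{a_1},\dots,X_{a_r})$ vanishes in $\mathcal R$, so it lies in the ideal generated by finitely many basic relations.

Put $h(a)=X_{a+u}-X_u$, where $u$ and $a+u$ are regular. For general $v$ we have
$$X_{a+u}+X_v=X_{a+u+v}=X_u+X_{a+v}.$$
Hence $h(a)$ does not depend on $u$. It follows that $h$ is additive and that $h(a)=X_a$ for regular $a$.

The identity $h(ab)=h(a)h(b)$ holds for regular $a$ and general $b$. By additivity it holds for all $a$ and $b$. Finally $h(1)=1$, since $X_a$ is invertible. QED

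**2.6. Proof of Theorem 2.2.** Make a general change of coordinates with algebraic coefficients. Then the seven planes $x_0=0$, $x_m=0$, $x_m=x_0$ $(m=1,2,3)$ form an admissible set, and the coordinate vertices are not on $Q$.

Choose, one after another, $34$ general points $s_\nu=(1:a_{\nu1}:a_{\nu2}:a_{\nu3})$ of $\mathcal Q(W)$. With each, add the three planes $x_m=a_{\nu m}x_0$. This preserves admissibility:

- Each new plane is a general member of the pencil spanned by $x_0$ and $x_m$. Two members of this pencil are already in the arrangement. So the conditions involving only one new plane hold.
- Two new planes meet in a general line through a coordinate vertex. This line misses the old plane sections. It is transversal to $Q$, because the coordinate lines are.
- The three new planes meet in $s_\nu$.

Since $h^0(Q,\mathcal O(4))=34$, the only quartic through the reductions of the $s_\nu$ is $Q$.

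Let $\theta\in W$ generate the field of coefficients of $F$, and let $\mu$ be its minimal polynomial, scaled to have integer coefficients. Write a nonzero integer multiple of $F$ as $\Phi(\theta;x)$, with $\Phi$ an integer polynomial. Write $\theta=\theta_1-\theta_2$ with $\theta_1,\theta_2$ regular. Apply 2.5 to the equations
$$\mu(\theta_1-\theta_2)=0,\qquad\Phi(\theta_1-\theta_2;1,a_{\nu1},a_{\nu2},a_{\nu3})=0.$$

Using 2.4.1(1), add coaxial planes with parameters $\infty,0,1,a,b,c$ for each of the resulting basic relations. Likewise add coaxial planes with parameters $\infty,0,1,\theta_i$ for $i=1,2$. Finally, apply 2.4.2 to every pair of coaxial quadruples present at this stage that have equal cross-ratios. The result is $\mathcal A$.

Take a formal lifting. For the quadruples just mentioned, the cross-ratio $a'$ of the primed quadruple depends only on the original cross-ratio $a$. Here we normalize so that $(\infty,0,1,a)$ has cross-ratio $a$.

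If $c=ab$, comparing $(\infty,0,1,a)$ with $(\infty,0,b,c)$ gives $c'=a'b'$. If $c=a+b$, comparing $(\infty,0,a,c)$ with $(\infty,c,b,0)$ gives $c'=a'+b'$. So the displayed equations hold for the primed numbers. In particular $\theta'=\theta_1'-\theta_2'$ is a conjugate of $\theta$.

By $(*)$ we may choose coordinates on $\mathbb P^3_R$ in which the first seven primed planes have their original equations. Then $s_\nu'=(1:a'_{\nu1}:a'_{\nu2}:a'_{\nu3})$. These points lie on both $\mathcal Q'_K$ and $\{\Phi(\theta';x)=0\}$. By semicontinuity they lie on only one quartic. QED

## 3. The threefold

**3.0.** We prove Theorem A, starting from a quartic with two nodes on a line.

**3.1. The quartic.** Let $\Lambda$ be the line $x_2=x_3=0$. Let $Q$ be a general quartic over $k$ that contains $\Lambda$ and is singular at $n_1=(1:0:0:0)$ and $n_2=(0:1:0:0)$. Its equation is $x_2A+x_3B$, where the cubics $A$ and $B$ restrict on $\Lambda$ to general multiples of $x_0x_1$.

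This linear system embeds $\mathbb P^3\setminus\Lambda$, so by Bertini's theorem $Q$ is singular only at $n_1$ and $n_2$. The tangent cone at $n_1$ is a general form $x_1(\alpha x_2+\beta x_3)+q(x_2,x_3)$, which defines a smooth conic in every characteristic. The same holds at $n_2$. Hence the minimal resolution $T$ of $Q$ is a K3 surface with two exceptional $(-2)$-curves $C_1,C_2$.

Complex quartics containing $\Lambda$ have $29-11=18$ moduli. By 1.5(2) and 1.5(4), we can lift $A$ and $B$ to $W$, with algebraic coefficients, so that the generic fibre of
$$\mathcal Q=\{x_2A+x_3B=0\}$$
is smooth and has $\rho\le2$.

**3.2. A simultaneous resolution.** The ideals $(x_2,x_3)$ and $(x_2,B)$ are invertible on $\mathcal Q$ away from the closed points $n_1,n_2$. Blow up the first over $\mathcal Q\setminus\{n_2\}$ and the second over $\mathcal Q\setminus\{n_1\}$, and glue. This gives a proper $W$-scheme $\mathcal T$.

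Near $n_i$, the functions $x_2,x_3,A,B$ exhibit $\mathcal Q$, étale locally, as a hypersurface section of the three-dimensional quadric cone. The two blow-ups are induced by the two small resolutions of this cone. The tangent hyperplane of the hypersurface contains no plane of the cone, because the conic in 3.1 is smooth. Therefore $\mathcal T$ is smooth over $W$, with closed fibre $T$.

Let $\mathcal L$ be the line bundle of the closure of the generic fibre of $\Lambda$, and put $L=\mathcal L|_T$. Near $C_1$ this closure is defined by $(x_2,x_3)$. Near $C_2$ it is the divisor of $x_2$ minus the divisor defined by $(x_2,B)$. Hence
$$L\cdot C_1=-1,\qquad L\cdot C_2=1.$$
It follows that $L=\mathcal O_T(\ell+C_1)$, where $\ell$ is the strict transform of the line. The curve $\ell+C_1$ is reduced and connected, so $H^1(T,L^{-1})=0$. By Serre duality, $H^1(T,L)=0$.

**3.3. The variety.** Apply Theorem 2.2 to $\mathcal Q$. Put $\mathcal T_1=\mathcal T\times_{\mathcal Q}\mathcal Z$, the blow-up of $\mathcal T$ along $\Sigma$. It contains $\mathcal D$.

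Let $\mathcal Y=\mathbb P(\mathcal O\oplus\mathcal L)$ over $\mathcal T_1$, and let $\sigma$ be one of its two standard sections. Let $\mathcal X$ be the blow-up of $\mathcal Y$ along $\sigma(\mathcal D)$. This is a smooth proper scheme over $W$. Its closed fibre is a projective threefold $X$, with morphisms
$$X\to Y\to T_1\to T\to Q.$$

**Proposition.** *No ample line bundle on $X$ lifts to any formal lifting of $X$.*

*Proof.* By 1.1, a formal lifting $\mathfrak X$ induces
$$\mathfrak X\to\mathfrak Y\to\mathfrak T_1\to\mathfrak T\to\mathfrak Q,$$
and also a factorization $\mathfrak T_1\to\mathfrak Z\to\mathfrak Q$. By 1.2(2), the centre $\sigma(D)$ lifts to $\mathfrak Y$. This lifting embeds in $\mathfrak Z$, since $D$ embeds in $Z$. So Theorem 2.2 applies, and $\mathfrak Q$ comes from a quartic $\mathcal Q'$ whose generic fibre is smooth with $\rho\le2$.

The divisor $\sigma(T_1)\subset Y$ has normal bundle $L^{\pm1}$, so it lifts by 3.2 and 1.2(1). Its lifting maps isomorphically to $\mathfrak T_1$. Taking the normal bundle and using 1.1, we see that $L$ lifts to $\mathfrak T$.

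The group $\operatorname{Pic}X$ is generated by the pull-backs of $\operatorname{Pic}T$, of $\sigma(T_1)$, and of the exceptional divisors of the two blow-ups. The divisors just named all lift. They have degree zero on the effective cycle $\sigma(C_1+C_2)$, which is disjoint from both centres.

Suppose an ample bundle lifts to $\mathfrak X$. Subtracting these divisors and using 1.1, we obtain $M\in\operatorname{Pic}T$ that lifts to $\mathfrak T$ and satisfies $d_1+d_2>0$, where $d_i=M\cdot C_i$. The class
$$M_1=2M+(d_1-d_2)L$$
has degree $d_1+d_2$ on both $C_1$ and $C_2$. So $M_1+nH$ is ample for $n\gg0$, where $H$ is the pull-back of $\mathcal O_Q(1)$.

Therefore $\mathfrak T$ comes from a smooth projective scheme $\mathcal T'$ with a morphism to $\mathcal Q'$. Its generic fibre is a K3 surface dominating $\mathcal Q'_K$, so it has $\rho\le2$ by 1.5(1). But $H$, $L$ and $M_1$ all lift to $\mathcal T'$, and they are numerically independent. This is a contradiction. QED

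**3.4. Proof of Theorem A.** For $n=3$ take $X$. For $n=3+m$ take $X\times\mathbb P^m$, which lifts to the scheme $\mathcal X\times\mathbb P^m$.

By 1.1, a formal lifting of the product maps to a formal lifting $\mathfrak X$ of $X$. The relative canonical bundle lifts $\mathcal O(-m-1)$. If an ample bundle $M\boxtimes\mathcal O(d)$ lifted, then $M^{m+1}$ would lift to $\mathfrak X$ by 1.1. This contradicts 3.3. QED

## 4. The surface

**4.0.** In this section $p$ is odd. Let $G\cong(\mathbb Z/2)^2$ be the group of matrices $\operatorname{diag}(1,\pm1,\pm1,\pm1)$ of determinant one.

**4.1. The quartics.** For a quadratic form $q$, consider
$$\mathcal P=\{q(z_0^2,z_1^2,z_2^2,z_3^2)=z_0z_1z_2z_3\},\qquad\mathcal Q=\{q(x)^2=x_0x_1x_2x_3\}.$$
The group $G$ acts on $\mathcal P$ and fixes a generator of its dualizing sheaf. The map $x_i=z_i^2$ identifies $\mathcal P/G$ with $\mathcal Q$, compatibly with base change.

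Over $k$, take $q$ general among forms with no $x_0^2$ term, and call the two surfaces $P$ and $Q$. The monomials $z_i^2z_j^2\ne z_0^4$ define an unramified map on every torus orbit of positive dimension in $\mathbb P^3$. By Bertini's theorem, $P$ is smooth along these orbits. It contains only one coordinate vertex, $n=(1:0:0:0)$, and this point is a node.

So $Q=P/G$ is normal. The points of $P$ with nontrivial stabilizer lie on the coordinate lines and map to singular points of $Q$.

Over $\mathbb C$, the surfaces $\mathcal P$ depend on $10$ parameters. The normalizer of $G$ in $\mathrm{PGL}_4$ has dimension $3$, and a smooth quartic has finitely many linear automorphisms. So there are $7$ moduli. By 1.5(2) and 1.5(4), we can lift $q$ to $W$, with algebraic coefficients, so that the generic fibre of $\mathcal P$ is smooth and has $\rho\le13$.

**4.2. A stack.** Apply Theorem 2.2 to $\mathcal Q$ to obtain $(\mathcal Z,\mathcal D)$. Let $T$ be the minimal resolution of $P$. It is a K3 surface with a $G$-stable exceptional curve $C$. Put $T_1=T\times_QZ$. This is the blow-up of $T$ in finitely many free orbits.

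Let $V$ be the stack obtained from $[T_1/G]$ by taking a square root of $D$. It is smooth, proper and tame. Let $r:V\to Z$ be the projection, and let $N=\mathcal O_V(\frac12D)$. The nontrivial stabilizers of $V$ are $\mu_2$ over $D$, and subgroups of $G$ over singular points of $Z$. We regard characters of $G$ as line bundles on $V$. Fix an ample line bundle $\Theta$ on $\mathcal Z$.

**Lemma.** *Let $\chi$ be a nontrivial character of $G$, and let $j\in\{1,2\}$. Then*
$$H^1\big(V,\,T_V\otimes\chi\otimes N^{j}\otimes r^*\Theta^{-m}\big)=0\quad\text{for } m\gg0.$$

*Proof.* Put $\mathcal F=\Omega_V\otimes\omega_V\otimes\chi\otimes N^{-j}$. By Serre duality, we must show that $H^1(V,\mathcal F\otimes r^*\Theta^m)=0$. By the Leray spectral sequence and Serre vanishing on $Z$, it suffices to show that $R^1r_*\mathcal F=0$.

This sheaf is supported at the image of $n$. Near $C$, both $\omega_T$ and $N$ are equivariantly trivial. So the stalk is
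$$\Big(\varprojlim_i H^1(iC,\Omega_T|_{iC})\otimes\chi\Big)^G.$$
The sheaf $\Omega_T(-iC)|_C$ is an extension of $\mathcal O(2i-2)$ by $\mathcal O(2i+2)$. For $i\ge0$, the only one of these line bundles with nonzero $H^1$ is the quotient $\Omega_C$, for $i=0$. Hence the limit is $H^1(C,\Omega_C)$, on which $G$ acts trivially. Since $\chi\ne1$, the stalk vanishes. QED

**4.3. The cover.** Let $\chi_1,\chi_2$ generate the character group of $G$. For $m\gg0$ put
$$M_i=r^*\Theta^m\otimes\chi_i\otimes N^{-1},\qquad\text{so that}\qquad M_i^2=r^*\big(\Theta^{2m}(-D)\big).$$
Choose general sections $b_1,b_2$ of $\Theta^{2m}(-\mathcal D)$ on $\mathcal Z$. Their divisors on $Z$ avoid the singular points, and together with $D$ they form a divisor with simple normal crossings. Define $f:S\to V$ by the equations $u_i^2=b_i$ in the total space of $M_1\oplus M_2$.

**Proposition.** *The stack $S$ is a smooth connected projective surface, and $f$ satisfies the hypotheses of 1.3. The surface $S$ lifts to a smooth proper algebraic space over a finite extension of $W$.*

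*Proof.* The two branch divisors on $V$ are smooth and transversal, so $S$ is smooth.

Over $D$, the group $\mu_2$ changes the sign of $(u_1,u_2)$, and this vector is nonzero. Over a singular point of $Z$, both $u_i$ are nonzero, and the stabilizer acts on them faithfully through $(\chi_1,\chi_2)$. Thus $S$ has trivial stabilizers. It is finite over $T_1/G$, hence projective.

We have $f_*\mathcal O_S=\mathcal O_V\oplus\mathcal E$ with
$$\mathcal E=M_1^{-1}\oplus M_2^{-1}\oplus(M_1M_2)^{-1}.$$
These summands have no sections, so $S$ is connected. By 4.2, $H^1(V,T_V\otimes\mathcal E)=0$.

Now perform the same construction over $W$, with $\mathcal P\times_{\mathcal Q}\mathcal Z$ in place of $T_1$. It gives a flat projective $W$-scheme. Over the strict henselization of $\mathcal Z$ at the image of $n$, we may take $b_i=1$. There the cover is $(\mathcal P\times\{\pm1\}^2)/G\cong\mathcal P$. So the closed fibre has exactly one singular point, a node, and its minimal resolution is $S$.

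A flat family of surfaces with rational double points has a simultaneous minimal resolution in algebraic spaces after a finite base change [Ar2]. This is the required lifting. QED

The local description also shows that the preimage of $[C/G]$ in $S$ is a single curve $C_S\cong C$.

**4.4. Proof of Theorem B.** Suppose that $S$ lifts to a scheme over $R$, with formal completion $\mathfrak S$. By 1.4, some line bundle on $\mathfrak S$ has positive degree on $C_S$. By 1.3, there is a finite flat morphism $\mathfrak S\to\mathfrak V$ lifting $f$. Taking the norm gives a line bundle on $\mathfrak V$ of positive degree on $[C/G]$.

The étale $G$-cover $V\times_{[T_1/G]}T_1\to V$ lifts uniquely to $\mathfrak V$. Coarse spaces of tame stacks preserve flatness and commute with base change. So the coarse space of the lifted cover is a $G$-equivariant formal lifting $\mathfrak T_1$ of $T_1$, and the square of our line bundle descends to it.

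By 1.1, we get an equivariant formal lifting $\mathfrak T$ of $T$. Subtracting the lifted exceptional curves and using 1.1 again, we get a line bundle on $\mathfrak T$ of positive degree on $C$. The tensor product $M$ of its $G$-translates is $G$-invariant, and $M\cdot C>0$.

The group $\mu_2$ acts nontrivially on the normal bundle of $\frac12D\subset V$. So this bundle has no cohomology, and $\frac12D$ lifts to $\mathfrak V$ by 1.2(1). Passing to coarse spaces gives a formal lifting of $(T_1/G,D)$. Applying 1.1 to $T_1/G\to Z$ gives a formal lifting of $(Z,D)$.

By Theorem 2.2, we obtain a quartic $\mathcal Q'$ whose geometric generic fibre is a conjugate of that of $\mathcal Q$. We also obtain a $G$-invariant morphism from $\mathfrak T$ to the completion of $\mathcal Q'$.

Let $H$ be the pull-back of $\mathcal O(1)$. The morphism $T\to Q$ contracts only $C$, so $M+nH$ is ample for $n\gg0$. Hence $\mathfrak T$, its $G$-action and its morphism to $\mathcal Q'$ are algebraic.

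The geometric generic fibre $T'$ is a K3 surface dominating $\mathcal Q'_{\overline K}$. The action of $G$ on $T'$ is faithful and symplectic, since this holds on $T$ and $p$ is odd. The classes $H$ and $M$ are invariant and independent. So $\rho(T')\ge14$ by 1.5(3).

On the other hand, $\mathcal Q'_{\overline K}$ is the quotient by $G$ of a conjugate of the generic fibre of $\mathcal P$. By 1.5(3) it is birational to a K3 surface. Two applications of 1.5(1) give $\rho(T')\le13$, a contradiction. Together with 4.3, this proves the theorem. QED

## 5. Surfaces that lift to schemes

**5.0.** Theorem A has no analogue for surfaces because a flop changes a family of surfaces without changing its closed fibre.

**5.1. Flops.** Let $\mathcal S$ be a smooth proper algebraic space of relative dimension two over $R$, with closed fibre $S$. Let $C\subset S$ be a $(-2)$-curve that does not lift to $\mathcal S$. The *flop* of $C$ is a smooth proper algebraic space $\mathcal S^+$ with the same closed fibre and an isomorphism $\mathcal S^+\setminus C\cong\mathcal S\setminus C$. Transporting a line bundle to $\mathcal S^+$ changes its class on $S$ by the reflection
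$$s_C(M)=M+(M\cdot C)\,C.$$

We recall the construction. Contracting $C$ gives a singular point $xy=(z-\alpha)(z-\beta)$ with $\alpha\ne\beta$, and near $C$ the space $\mathcal S$ is the blow-up of $(x,z-\alpha)$. One replaces this by the blow-up of $(x,z-\beta)$. See [Ar1, Theorems 3.1 and 3.2], [Ar2] and [LM, §4]. The last reference treats surfaces with numerically trivial canonical class, but the construction takes place in the formal neighbourhood of $C$.

**5.1.1.** Let $M$ be a line bundle on $\mathcal S$ whose base locus has codimension at least two. A $(-2)$-curve of negative degree cannot lift, since its lifting would lie in the base locus. So it can be flopped.

Each such flop lowers the degree of the effective class $M|_S$ with respect to a fixed polarization of $S$. Hence, after finitely many flops, $M$ has non-negative degree on all $(-2)$-curves.

**5.2. Proof of Theorem C.** Let the smooth proper scheme $\mathcal S_1$ over $R$ lift the given surface $S_1$. If $S_1$ is birationally ruled, then $H^2(\mathcal O)=0$ and $\mathcal S_1$ is projective. Assume that it is not.

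The $(-1)$-curves lift by 1.2(1), and they can be contracted in the family [Ar1]. This gives a smooth proper algebraic space $\mathcal S$ whose closed fibre $S$ has $K_S$ nef. It suffices to find a projective lifting of $S$, since we can then blow up sections. Because $\mathcal S_1$ is a scheme, every curve of $S$ meets an affine open subspace of $\mathcal S$.

The reflections $s_C$ act on the free abelian group generated by the $(-2)$-curves of $S$. A *root* is an image of a $(-2)$-curve under a product of these reflections. As in any Coxeter root system, the nonzero coefficients of a root all have the same sign.

*No root is orthogonal to $\operatorname{Pic}\mathcal S$.* Let $\alpha$ be a positive root, and let $C$ occur in it. Choose a function $\varphi$ on an affine open subspace of $\mathcal S$ that meets $C$, with $\varphi$ non-constant on $C$. Let $M$ be the line bundle of the polar divisor of $\varphi$. Its sections $1$ and $\varphi$ have common zeros only in codimension at least two. They are independent on $C$, so $M\cdot C>0$.

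Both properties survive flops of curves other than $C$. Hence the process of 5.1.1 never flops $C$. It yields a product $w$ of reflections in other curves such that $w(M)$ is non-negative on all $(-2)$-curves and positive on $C$. The coefficient of $C$ in $w(\alpha)$ is the same as in $\alpha$, so $w(\alpha)$ is a positive root. Therefore
$$M\cdot\alpha=w(M)\cdot w(\alpha)>0,$$
as claimed.

The generic fibre of $\mathcal S$ is a smooth proper surface, hence projective, and its line bundles extend to $\mathcal S$. The hyperplanes orthogonal to roots are locally finite in the positive cone of $S$. By the claim, we can choose $L\in\operatorname{Pic}\mathcal S$ that is very ample on the generic fibre and orthogonal to no root. After the flops of 5.1.1, $L$ is positive on every $(-2)$-curve.

The class $L|_S$ lies in the open positive cone. So there are only finitely many curves $\Gamma$ with $L\cdot\Gamma\le0$, and each has $\Gamma^2<0$. None is a $(-2)$-curve, so each has $K_S\cdot\Gamma>0$. By the Nakai criterion, $L|_S+nK_S$ is ample for $n\gg0$. This class extends to the flopped family, which is therefore projective. QED

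## References

- **[Ar1]** M. Artin, *Algebraization of formal moduli II: Existence of modifications*, Ann. of Math. 91 (1970).
- **[Ar2]** M. Artin, *Algebraic construction of Brieskorn's resolutions*, J. Algebra 29 (1974).
- **[At]** M. Atiyah, *On analytic surfaces with double points*, Proc. Roy. Soc. London A 247 (1958).
- **[AZ]** P. Achinger, M. Zdanowicz, *Some elementary examples of non-liftable schemes*, arXiv:1606.04027.
- **[CvS]** S. Cynk, D. van Straten, *Small resolutions and non-liftable Calabi–Yau threefolds*, Manuscripta Math. 130 (2009).
- **[De]** P. Deligne, *Relèvement des surfaces K3 en caractéristique nulle*, Lecture Notes in Math. 868 (1981).
- **[Ho]** E. Horikawa, *On deformations of holomorphic maps III*, Math. Ann. 222 (1976).
- **[KV]** A. Kresch, A. Vistoli, *On coverings of Deligne–Mumford stacks and surjectivity of the Brauer map*, Bull. London Math. Soc. 36 (2004).
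- **[Li]** C. Liedtke, *Algebraic surfaces in positive characteristic*, arXiv:0912.4291, §11.2.
- **[LM]** C. Liedtke, Y. Matsumoto, *Good reduction of K3 surfaces*, Compos. Math. 154 (2018); arXiv:1411.4797.
- **[LS]** C. Liedtke, M. Satriano, *On the birational nature of lifting*, Adv. Math. 254 (2014); arXiv:1202.2942.
- **[Ma]** Y. Matsumoto, *Good reduction criterion for K3 surfaces*, Math. Z. 279 (2015); arXiv:1401.1261.
- **[Ni]** V. Nikulin, *Finite groups of automorphisms of Kählerian K3 surfaces*, Trudy Moskov. Mat. Obshch. 38 (1979).
- **[RS]** D. Rössler, S. Schröer, *Moret-Bailly families and non-liftable schemes*, arXiv:2006.16775.
- **[Se1]** J.-P. Serre, *Exemples de variétés projectives en caractéristique p non relevables en caractéristique zéro*, Proc. Nat. Acad. Sci. USA 47 (1961).
- **[Se2]** J.-P. Serre, *Lectures on the Mordell–Weil theorem*, Vieweg, 1989.
- **[Se3]** J.-P. Serre, *Topics in Galois theory*, Jones and Bartlett, 1992.
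- **[Te]** T. Terasoma, *Complete intersections with middle Picard number 1 defined over* $\mathbb Q$, Math. Z. 189 (1985).
- **[Va]** R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006).
- **[vDB]** R. van Dobben de Bruyn, *A variety that cannot be dominated by one that lifts*, arXiv:1902.07885.
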